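\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\KL}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Gf}{\mathrm{Gap}_{\mathrm{full}}}
\newcommand{\Gc}{\mathrm{Gap}_{\mathrm{col}}}
\newcommand{\HI}{H^{(\mathrm{I})}}
\newcommand{\HII}{H^{(\mathrm{II})}}
\newcommand{\ee}{\mathbf{e}}

\title{Short Proofs of Mean-Field Error Bounds\\ for Latent Variable Models in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

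\begin{document}
\maketitle

\begin{abstract}
Zhong, Mukherjee and Sen bounded the error of mean-field variational inference, in models with categorical local latent variables, by a smoothness term plus a complexity term. They deduced optimal rates for latent Dirichlet allocation and the mixed membership stochastic blockmodel. We give short, self-contained proofs of these upper bounds, with stronger conclusions. The general theorem follows by adding two inequalities between expectations. No second moments or typical sets are needed, and one error term disappears. A separate maximum principle reproves the bound for collapsed inference with only the diagonal part of the smoothness term. The rates for the two models follow from one step of coordinate ascent, started at the most probable table of counts. They hold with constant $2$ and for all Dirichlet parameters.
\end{abstract}

\section{Introduction}

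The posterior of a latent variable model can seldom be computed. Mean-field variational inference (MFVI) replaces it by the nearest product measure \cite{BKM}, and one would like to know how much is lost when the dimension is large.

Zhong, Mukherjee and Sen \cite{ZMS} gave a finite-sample answer for models whose local variables are categorical. Their main theorem \cite[Theorem 2.1]{ZMS} controls the log-partition function and the posterior of the local variables, and \cite[Theorem 2.2]{ZMS} transfers it to the full posterior. They apply these results to \emph{latent Dirichlet allocation} (LDA) \cite{BNJ} and the \emph{mixed membership stochastic blockmodel} (MMSB) \cite{ABFX}. In this paper we reprove the two general theorems and the upper bounds for both models, using no result of \cite{ZMS}. We describe the applications first, since they need less notation.

\subsection{General setup}\label{sec:setup}

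Write $[n]=\{1,\dots,n\}$. A model has global latent variables $\theta=(\theta_1,\dots,\theta_m)$, with $\theta_j\in\mathbb{R}^{d_j}$, and local latent variables $Z=(Z_1,\dots,Z_n)$, with $Z_i\in[K_i]$. The data $X$ are fixed. Let $\Pi$ be the posterior law of $(\theta,Z)$, and let $P$ be its $Z$-marginal, the \emph{collapsed posterior}. The errors of full and collapsed MFVI are
\[
\Gf:=\inf_{\xi}\KL(\xi\,\|\,\Pi),\qquad \Gc:=\inf_{Q}\KL(Q\,\|\,P).
\]
Here $\KL$ is the Kullback--Leibler divergence, $\xi$ ranges over laws making $\theta_1,\dots,\theta_m,Z_1,\dots,Z_n$ independent, and $Q$ over laws making $Z_1,\dots,Z_n$ independent. Taking marginals cannot increase the divergence, so $\Gc\le\Gf$.

\subsection{Latent Dirichlet allocation}

There are $K$ topics and $D$ documents, of lengths $n_1,\dots,n_D$ with sum $n$. Fix $\alpha\in(0,\infty)^K$ and a $K\times V$ stochastic matrix $\eta$. Each document $d$ independently draws topic proportions $\pi_d\sim\mathrm{Dir}(\alpha)$. Each position $i$ in it independently draws a topic $Z_{d,i}$ from $\pi_d$, and then a word $X_{d,i}$ from row $Z_{d,i}$ of $\eta$. The $\pi_d$ are the global variables and the $Z_{d,i}$ are the local ones.

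\begin{theorem}\label{thm:lda}
For all $\alpha$ and $\eta$, and every $X$ of positive probability,
\[
\Gc\le\Gf\le\sum_{d=1}^D\log\binom{n_d+K-1}{K-1}\le 2DK\log\Big(\frac{n}{DK}+2\Big).
\]
\end{theorem}

This contains \cite[Theorem 1.1]{ZMS}, which assumes $\max_\ell\alpha_\ell\le C_0$ and has a constant depending on $C_0$ in place of $2$. The hypothesis on $\eta$ made there says that every $X$ has positive probability. By \cite[Theorem 1.2]{ZMS}, the order cannot be improved in general.

\subsection{Mixed membership stochastic blockmodel}

There are $n\ge2$ nodes and $K$ groups. Fix $\alpha\in(0,\infty)^K$ and $B\in[0,1]^{K\times K}$. Each node $i$ independently draws $\pi_i\sim\mathrm{Dir}(\alpha)$. Each ordered pair $i\ne j$ independently draws $Z_{i\to j}$ from $\pi_i$ and $Z_{i\leftarrow j}$ from $\pi_j$, and then an edge indicator $X_{i,j}\sim\mathrm{Bernoulli}(B_{Z_{i\to j},Z_{i\leftarrow j}})$. We use the partial grouping of \cite{ZMS}, in which the pair $(Z_{i\to j},Z_{i\leftarrow j})$ counts as one local variable.

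\begin{theorem}\label{thm:mmsb}
For all $\alpha$ and $B$, and every $X$ of positive probability,
\[
\Gc\le\Gf\le n\log\binom{2n+K-3}{K-1}\le 2nK\log\Big(\frac nK+2\Big).
\]
\end{theorem}

This contains \cite[Theorem 1.3]{ZMS}, again without an upper bound on $\alpha$. The matching lower bound is \cite[Theorem 1.4]{ZMS}.

\subsection{Contributions}

The proof of the main theorem in \cite{ZMS} introduces two error functionals and estimates two moments of each, with the help of Gr\"onwall's inequality. A further lemma shows that the errors are small on a set of non-negligible probability, and the partition function is restricted to that set. Each application then takes five more steps, involving a decomposition over sets of occupied categories, Stirling's formula, a regularized Hamiltonian, Hessian estimates and the construction of a net. We simplify this in three ways.
\begin{itemize}
\item[(i)] We write the log-partition function as a posterior expectation and apply Jensen's inequality. A single first-moment estimate then proves the main theorem (Theorem~\ref{thm:main}). The second error functional, both second moments, the probability lemma and the restriction all drop out. A one-line ratio bound replaces Gr\"onwall's inequality.
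\item[(ii)] For the bound on $\Gc$ stated in \cite[Theorem 2.1(b)]{ZMS}, even that estimate is unnecessary. The first-order condition at the maximum of an auxiliary function gives a stronger bound (Theorem~\ref{thm:point}), without taking any expectation under the posterior.
\item[(iii)] The applications need none of the general theory. Both follow from an exact formula for the divergence of one explicit product measure (Lemma~\ref{lem:count}) and the pigeonhole principle.
\end{itemize}
The lower bounds \cite[Theorems 1.2, 1.4 and 1.5]{ZMS} are separate computations for particular examples, and we do not revisit them.

\subsection{Related work}

The argument of \cite{ZMS} refines the nonlinear large deviations method of Chatterjee and Dembo \cite{CD}; see also \cite{Yan,Eldan}. Of the two inequalities behind (i), Proposition~\ref{prop:entropy} is a version of Austin's bound on the dual total correlation of a Gibbs measure \cite[Theorem A(a)]{Austin}, and is related to the reverse log-Sobolev inequality in \cite{Augeri2}. Proposition~\ref{prop:energy} is the part of \cite{ZMS} that we retain, in a shorter form. Its leave-one-out device comes from \cite{CD}, and its use of local Hessian bounds from \cite[Proposition 2.1]{ZMS}. Our observation is that these two inequalities suffice.

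The closest result to (ii) is due to Augeri \cite[Theorem 1.1]{Augeri1}. She removed the smoothness terms of \cite{CD} by convex analysis, using a net of the \emph{convex hull} of the set of gradients. The hypothesis of \cite{ZMS} does not supply such a net. Theorem~\ref{thm:point} avoids the convex hull, which to our knowledge is new. Its proof borrows the perturbation idea from comparison principles for Hamilton--Jacobi equations; see \cite[Section 3.3]{DM}.

Item (iii) combines the usual coordinate ascent update \cite{BKM} with the method of types \cite[Chapter 11]{CT}. Earlier work on the variational objective of LDA includes a comparison of full and collapsed inference \cite{MB} and an asymptotic expansion \cite{NSSWK}. For finer asymptotics in mixtures of fixed dimension, see \cite{PLH}.

\subsection{Organization}

Section~\ref{sec:general} states the general results and reduces the main upper bound to two propositions. Section~\ref{sec:lda} proves Theorem~\ref{thm:lda}, and Section~\ref{sec:disc} records two questions. Appendix~\ref{app:main} contains the whole proof of Theorems~\ref{thm:main} and~\ref{thm:full}. Appendices~\ref{app:point} and~\ref{app:mmsb} prove Theorems~\ref{thm:point} and~\ref{thm:mmsb}.

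\section{Main results for general latent variable models}\label{sec:general}

\subsection{Main results}

Write the collapsed posterior as
\[
P(z)=\frac{e^{f(z)}\mu(z)}{S},\qquad S:=\sum_z e^{f(z)}\mu(z),
\]
where $\mu=\mu_1\otimes\cdots\otimes\mu_n$ is a probability measure, not necessarily of full support.

We regard a point of the cube $\mathcal C:=\prod_i[0,1]^{K_i}$ as an array $y=(y_{i,\ell})$ with $n$ rows. Let $\ee_{i,\ell}$ be the coordinate vectors, and let $y^{(i)}$ be $y$ with row $i$ set to zero. Let $\Delta\subset\mathcal C$ consist of the arrays whose rows sum to one. A configuration $z$ is encoded by $G(z):=\sum_i\ee_{i,z_i}\in\Delta$. For $y\in\Delta$ put
\[
Q_y(z):=\prod_i y_{i,z_i},\qquad I(y):=\KL(Q_y\,\|\,\mu)=\sum_{i,\ell}y_{i,\ell}\log\frac{y_{i,\ell}}{\mu_i(\ell)},
\]
where terms with $y_{i,\ell}=0$ are zero. Call a function on $\mathcal C$ \emph{smooth} if it is $C^2$ in the interior and extends continuously to $\mathcal C$ along with its first and second derivatives. Subscripts on a smooth function denote partial derivatives.

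\begin{assumption}\label{as:F}
There is a smooth $F$ with $F(G(z))=f(z)$ for all $z$.
\end{assumption}

\begin{assumption}\label{as:R}
We have $\Pi(d\theta,z)=S^{-1}e^{R(\theta,G(z))}\nu(d\theta)\mu(z)$, where $\nu$ is a product probability measure and $R(\theta,y)=R_0(y)+\sum_jR_j(\theta_j,y)$ is real-valued and smooth in $y$. Moreover, $F(y)=\log\int e^{R(\theta,y)}\nu(d\theta)$ for $y\in\Delta$.
\end{assumption}

The mean-field approximation to $\log S$ is
\[
\MF:=\max_{y\in\Delta}\{F(y)-I(y)\}.
\]
The maximum is attained, since $I$ is continuous on the compact convex set $\Delta_\mu:=\{y\in\Delta:I(y)<\infty\}$. The error terms below are exactly those of \cite[Definitions 2.1--2.5]{ZMS}.

\begin{definition}[Hessian bounds]
Let $c_{i,\ell;j,\ell'}$, $\HI_{i,\ell;j,\ell'}(y)$ and $\HII_{i,\ell;j,\ell'}(y,M)$ be the suprema of $|F_{i,\ell;j,\ell'}(y')|$ over, respectively:
\begin{itemize}
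\item all $y'\in\mathcal C$;
\item all $y'\in\mathcal C$ that differ from $y$ in at most two rows;
\item all $y'\in\mathcal C$ with $M^{-1}y\le y'\le My$ entrywise outside at most one row.
\end{itemize}
Put $c_F:=\sum_i\max_{\ell,\ell'}c_{i,\ell;i,\ell'}$. Define $c_R$ in the same way from $R(\theta,\cdot)$, taking each supremum over $\theta\in\operatorname{supp}\nu$ as well.
\end{definition}

\begin{definition}[Smoothness term]
Let
\[
M_i:=\exp\Big(2\max_{j,\ell,\ell'}c_{j,\ell;i,\ell'}\Big),\qquad
\Phi_{j,i}(y):=\exp\Big(2\sum_{\ell'}y_{i,\ell'}\max_\ell \HI_{j,\ell;i,\ell'}(y)\Big)-1.
\]
The smoothness term is $E_1:=A_1A_2+E_0$, where
\begin{gather*}
A_1:=\sup_{y\in\Delta}\sum_i\max_j\Phi_{j,i}(y),\qquad
A_2:=\sup_{y\in\Delta}\max_{i,\ell}\sum_{j,\ell'}\HII_{i,\ell;j,\ell'}(y,M_i)\,y_{j,\ell'},\\
E_0:=\sup_{y\in\Delta}\sum_i\max_\ell\sum_{\ell'}\HII_{i,\ell;i,\ell'}(y,M_i)\,y_{i,\ell'}.
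\end{gather*}
\end{definition}

\begin{definition}[Complexity term]
For a real array $a$ let $\|a\|:=\sum_i\max_\ell|a_{i,\ell}|$. The discrete gradient of $F$ at $y\in\mathcal C$ is the array
\[
\kappa_{i,\ell}(y):=F(y^{(i)}+\ee_{i,\ell})-F(y^{(i)}).
\]
Let $\mathcal D(\epsilon)$ be a finite set of arrays such that, for every $y\in\Delta$, some $a\in\mathcal D(\epsilon)$ has $\|\kappa(y)-a\|\le\epsilon$. The complexity term is $E_2(\epsilon):=2\epsilon+\log|\mathcal D(\epsilon)|$.
\end{definition}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:F}, put $b:=\min\{c_F,2E_0\}$. For every $\epsilon>0$:
\begin{itemize}
\item[(a)] $\MF-b\le\log S\le \MF+2E_1+E_2(\epsilon)$;
\item[(b)] $\Gc\le 2E_1+E_2(\epsilon)+b$;
\item[(c)] if $F$ is convex, then (a) and (b) hold with $0$ in place of $b$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:full}
Under Assumptions~\ref{as:F} and~\ref{as:R}, for every $\epsilon>0$,
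\[
\Gf\le\log S-\MF+c_R\le 2E_1+E_2(\epsilon)+c_R.
\]
\end{theorem}

\begin{remark}[Comparison with the original statements]
Theorems 2.1 and 2.2 of \cite{ZMS} have $2c_F$ in place of $b$ and $2c_R$ in place of $c_R$. In place of $2E_1$ they have $C(t+\Lambda(t))$, where $t\ge E_1$, $C$ is an absolute constant, and $\Lambda(t)>0$ involves the first derivatives of $F$. Every part of those theorems therefore follows, with $C=2$. Part (b) also gives $\Gc\le4E_1+E_2(\epsilon)$ without convexity.
\end{remark}

For a real array $a$, define $\rho(a)\in\Delta_\mu$ by
\[
\rho_{i,\ell}(a):=\frac{\mu_i(\ell)e^{a_{i,\ell}}}{\sum_{\ell'}\mu_i(\ell')e^{a_{i,\ell'}}}.
\]
The next result is not needed for the two above. It gives a second proof of \cite[Theorem 2.1(b)]{ZMS}, and shows that the product $A_1A_2$ can be deleted from that statement.

\begin{theorem}\label{thm:point}
Under Assumption~\ref{as:F}:
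\begin{itemize}
\item[(a)] for every $z$ there is $y\in\Delta$ such that $e^{f(z)}\mu(z)\le e^{\MF}\,Q_{\rho(\nabla F(y))}(z)$;
\item[(b)] for every $\epsilon>0$, we have $\Gc\le 2E_0+E_2(\epsilon)+2c_F$.
\end{itemize}
\end{theorem}

\subsection{Overview of the proof strategy}

Let $Z\sim P$, $Y:=G(Z)$ and $T(y):=\rho(\kappa(y))$. Write $Z_{-i}:=(Z_j)_{j\ne i}$. Row $i$ of $T(Y)$ is the conditional law of $Z_i$ given $Z_{-i}$, that is,
\begin{equation}\label{eq:cond}
T_{i,\ell}(Y)=\E[Y_{i,\ell}\mid Z_{-i}].
\end{equation}
We test the maximum defining $\MF$ at the random point $T(Y)$. Under Assumption~\ref{as:F}, the following two inequalities hold.

\begin{proposition}\label{prop:entropy}
$\log S\le\E[F(Y)-I(T(Y))]+E_2(\epsilon)$.
\end{proposition}

\begin{proposition}\label{prop:energy}
$\E F(Y)\le \E F(T(Y))+2E_1$.
\end{proposition}

Together they give the main upper bound:
\begin{equation}\label{eq:upper}
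\log S\le\E[F(T(Y))-I(T(Y))]+2E_1+E_2(\epsilon)\le\MF+2E_1+E_2(\epsilon).
\end{equation}
We never need $F(Y)-F(T(Y))$ to be small on any event, which is why $\Lambda(t)$ is absent. The other assertions of Theorems~\ref{thm:main} and~\ref{thm:full} follow by evaluating the divergence at a maximizer of $F-I$.

\section{Variational inference for latent Dirichlet allocation}\label{sec:lda}

This section is independent of Section~\ref{sec:general}. In both LDA and MMSB, the global and local variables interact only through a table of counts. The following lemma shows that the error of MFVI is at most the logarithm of the number of such tables.

\begin{lemma}\label{lem:count}
Suppose that
\[
\Pi(d\theta,z)\propto e^{\langle u(\theta),N(z)\rangle}\,\nu(d\theta)\prod_iw_i(z_i),
\]
where $\nu$ is a product probability measure, $w_i\ge0$, and $u(\theta)=\sum_ju_j(\theta_j)$ and $N(z)=\sum_iN_i(z_i)$ take values in $\mathbb{R}^q$. Let $k$ satisfy $P(N=k)>0$, and suppose that $u$ is integrable under the probability measure $\nu_k(d\theta)\propto e^{\langle u(\theta),k\rangle}\nu(d\theta)$. Then
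\[
\Gf\le-\log P(N=k).
\]
\end{lemma}

\begin{proof}
Let $\bar u:=\int u\,d\nu_k$, and define the probability measure $Q(z)\propto e^{\langle\bar u,N(z)\rangle}\prod_iw_i(z_i)$. This is the coordinate ascent update from $\nu_k$. Both $\nu_k$ and $Q$ are product measures. Comparing exponents, we find a constant $c$ such that
\[
\log\frac{d(\nu_k\otimes Q)}{d\Pi}(\theta,z)=c-\langle u(\theta)-\bar u,\;N(z)-k\rangle.
\]
The inner product has mean zero under $\nu_k\otimes Q$, so $\KL(\nu_k\otimes Q\,\|\,\Pi)=c$. It also vanishes on the event $\{N=k\}$, so $e^cP(N=k)=Q(N=k)\le1$.
\end{proof}

We also need a count. The number of vectors of $q$ nonnegative integers with sum at most $t$ is $\binom{t+q}{q}$. Since $e(1+2x)\le3(1+2x)\le(x+2)^2$ for $x\ge0$,
\begin{equation}\label{eq:count}
\binom{t+q}{q}\le\Big(e\Big(1+\frac tq\Big)\Big)^q\le(x+2)^{2q}\qquad\text{whenever }t\le2qx.
\end{equation}

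\begin{proof}[Proof of Theorem~\ref{thm:lda}]
The posterior has the form required in Lemma~\ref{lem:count}, with
\[
\nu=\mathrm{Dir}(\alpha)^{\otimes D},\qquad u(\pi)=(\log\pi_{d,\ell})_{d,\ell},\qquad w_{d,i}(\ell)=\eta_{\ell,X_{d,i}},
\]
and with $N(z)$ the $D\times K$ table whose $(d,\ell)$ entry is $|\{i:z_{d,i}=\ell\}|$. Each $\nu_k$ is a product of Dirichlet laws, so $u$ is integrable under it. Row $d$ of $N$ sums to $n_d$, so $N$ has at most $L:=\prod_d\binom{n_d+K-1}{K-1}$ values. One of them has probability at least $1/L$, and the lemma gives $\Gf\le\log L$. Finally, bound $L$ by \eqref{eq:count} with $q=DK$, $t=n$ and $x=n/(DK)$.
\end{proof}

\section{Discussion}\label{sec:disc}

Two questions remain. First, the proof of Theorem~\ref{thm:point} removes $A_1A_2$ from the upper bound on $\log S$ at the price of $c_F$, which is paid in passing from the discrete gradient to the ordinary one. We do not know whether $\log S\le\MF+CE_0+E_2(\epsilon)$ always holds for an absolute constant $C$. Second, Lemma~\ref{lem:count} is useful when the statistic $N$ has a large atom. A version that allows $N$ to be rounded would be of interest for models such as Gaussian mixtures in growing dimension.

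\appendix

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:full}}\label{app:main}

\subsection{Preparatory results}

Bounding the numerator and denominator of $\rho$ separately gives
\begin{equation}\label{eq:ratio}
\rho_{i,\ell}(a)\le\exp\Big(2\max_{\ell'}|a_{i,\ell'}-a'_{i,\ell'}|\Big)\,\rho_{i,\ell}(a').
\end{equation}
Hence $Q_{\rho(a)}\le e^{2\|a-a'\|}Q_{\rho(a')}$. If each configuration $z$ is assigned an array $a(z)$ within distance $r$ of a finite set $\mathcal D$, it follows that
\begin{equation}\label{eq:net}
\sum_zQ_{\rho(a(z))}(z)\le e^{2r}\sum_{a'\in\mathcal D}\sum_zQ_{\rho(a')}(z)=e^{2r}|\mathcal D|.
\end{equation}

\begin{lemma}\label{lem:loo}
Let $Z$ have any law, let $Y=G(Z)$, and let $\tau:\mathcal C\to\Delta$ satisfy $\tau_{i,\ell}(Y)=\E[Y_{i,\ell}\mid Z_{-i}]$ for all $i,\ell$. Let $s$ be uniform on $[0,1]$ and independent of $Z$, and put
\[
W:=sY+(1-s)\tau(Y)\in\Delta,\qquad W^i:=sY^{(i)}+(1-s)\tau(Y^{(i)})\in\mathcal C.
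\]
Then, for every smooth $g$,
\[
\big|\E g(Y)-\E g(\tau(Y))\big|\le2\,\E\sum_i\max_\ell\big|g_{i,\ell}(W)-g_{i,\ell}(W^i)\big|.
\]
\end{lemma}

\begin{proof}
By the fundamental theorem of calculus,
\[
\E g(Y)-\E g(\tau(Y))=\E\sum_{i,\ell}g_{i,\ell}(W)\,\big(Y_{i,\ell}-\tau_{i,\ell}(Y)\big).
\]
Since $W^i$ is a function of $(s,Z_{-i})$, the same expression with $g_{i,\ell}(W^i)$ in place of $g_{i,\ell}(W)$ is zero. Subtract it, and use $\sum_\ell|Y_{i,\ell}-\tau_{i,\ell}(Y)|\le2$.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:entropy} and \ref{prop:energy}}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Row $i$ of $T(Y)$ is a function of $Z_{-i}$. Summing over the pairs $(i,\ell)$ with $\mu_i(\ell)>0$ and using \eqref{eq:cond}, we get
\[
\E\log\frac{Q_{T(Y)}(Z)}{\mu(Z)}=\E\sum_{i,\ell}Y_{i,\ell}\log\frac{T_{i,\ell}(Y)}{\mu_i(\ell)}=\E I(T(Y)).
\]
Also $\log S-F(Y)=\log(\mu(Z)/P(Z))$ almost surely. Jensen's inequality and \eqref{eq:net} now give
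\[
\log S-\E[F(Y)-I(T(Y))]=\E\log\frac{Q_{T(Y)}(Z)}{P(Z)}\le\log\sum_zQ_{\rho(\kappa(G(z)))}(z)\le E_2(\epsilon).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
We apply Lemma~\ref{lem:loo} with $\tau=T$ and $g=F$. Fix $i$ and put $\varphi_i:=\max_j\Phi_{j,i}(Y)$, so that $1+\varphi_i\le M_i$.

For $j\ne i$, let $Y^{(i,j)}$ be $Y$ with rows $i$ and $j$ set to zero. Then
\[
\big|\kappa_{j,\ell}(Y)-\kappa_{j,\ell}(Y^{(i)})\big|
=\bigg|\int_0^1\!\!\int_0^1F_{j,\ell;i,Z_i}\big(Y^{(i,j)}+u\,\ee_{j,\ell}+v\,\ee_{i,Z_i}\big)\,du\,dv\bigg|
\le\HI_{j,\ell;i,Z_i}(Y).
\]
The right side is at most $\frac12\log(1+\varphi_i)$. By \eqref{eq:ratio}, corresponding entries of $T(Y)$ and $T(Y^{(i)})$ outside row $i$ agree up to a factor $1+\varphi_i$. The same therefore holds for $W$ and $W^i$. In row $i$, the arrays $T(Y)$ and $T(Y^{(i)})$ coincide, so $0\le W^i_{i,\ell}\le W_{i,\ell}$.

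Consequently, the segment from $W$ to $W^i$ lies in the set defining $\HII(W,M_i)$, and
\[
|W_{j,\ell'}-W^i_{j,\ell'}|\le(\varphi_i+\mathbf 1_{j=i})\,W_{j,\ell'}\qquad\text{for all }j,\ell'.
\]
The mean value theorem gives
\[
\big|F_{i,\ell}(W)-F_{i,\ell}(W^i)\big|\le\varphi_iA_2+\sum_{\ell'}\HII_{i,\ell;i,\ell'}(W,M_i)\,W_{i,\ell'}.
\]
Maximizing over $\ell$ and summing over $i$ yields at most $A_1A_2+E_0=E_1$. Lemma~\ref{lem:loo} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:finish}

The upper bound in (a) is \eqref{eq:upper}. Let $y$ maximize $F-I$, and apply Lemma~\ref{lem:loo} with $Z\sim Q_y$ and the constant map $\tau\equiv y$. Now $W-W^i=s\,\ee_{i,Z_i}$ and $s\le W_{i,Z_i}$. Hence $|F_{i,\ell}(W)-F_{i,\ell}(W^i)|$ is bounded both by $s\,c_{i,\ell;i,Z_i}$ and by $\HII_{i,\ell;i,Z_i}(W,M_i)W_{i,Z_i}$. Since $\E s=1/2$,
\begin{equation}\label{eq:prod}
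\big|\E_{Q_y}f(Z)-F(y)\big|\le\min\{c_F,2E_0\}=b.
\end{equation}
It follows that
\begin{equation}\label{eq:kl}
0\le\Gc\le\KL(Q_y\,\|\,P)=\log S-\E_{Q_y}f(Z)+I(y)\le\log S-\MF+b.
\end{equation}
This proves the lower bound in (a) and, together with \eqref{eq:upper}, part (b). If $F$ is convex, then $\E_{Q_y}f(Z)\ge F(y)$ by Jensen's inequality. Thus \eqref{eq:kl} holds with $0$ in place of $b$, which proves (c).\qed

\subsection{Proof of Theorem \ref{thm:full}}

We may assume $c_R<\infty$. Keep $y$ as in Section~\ref{sec:finish}. By Assumption~\ref{as:R}, $\nu_y(d\theta):=e^{R(\theta,y)-F(y)}\nu(d\theta)$ is a product probability measure, and
\[
\log\frac{d(\nu_y\otimes Q_y)}{d\Pi}(\theta,z)=\log S-F(y)+\log\frac{Q_y(z)}{\mu(z)}+R(\theta,y)-R(\theta,G(z)).
\]
The argument for \eqref{eq:prod}, applied to $R(\theta,\cdot)$, gives $|\E_{Q_y}R(\theta,G(Z))-R(\theta,y)|\le c_R$ for $\theta\in\operatorname{supp}\nu$. Average the display first over $z\sim Q_y$ and then over $\theta\sim\nu_y$. This gives $\Gf\le\log S-\MF+c_R$, and \eqref{eq:upper} gives the second inequality.\qed

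\section{A maximum principle: Proof of Theorem \ref{thm:point}}\label{app:point}

\noindent\textbf{Part (a).} For a real array $a$, define the affine function
\[
J_a(x):=\langle a,x\rangle-\sum_i\log\sum_\ell\mu_i(\ell)e^{a_{i,\ell}}.
\]
Then $Q_{\rho(a)}(z)=e^{J_a(G(z))}\mu(z)$, so $I(x)-J_a(x)=\KL(Q_x\,\|\,Q_{\rho(a)})$ on $\Delta_\mu$. Thus $J_a\le I$, with equality at $\rho(a)$. The function
\[
\Psi(x):=\max_{y\in\Delta}J_{\nabla F(y)}(x)
\]
is convex, continuous and at most $I$. It suffices to prove that $F\le\MF+\Psi$ on $\Delta_\mu$. Indeed, at $x=G(z)$ this is (a) when $\mu(z)>0$, and (a) is trivial when $\mu(z)=0$.

Fix $\delta\in(0,1)$ and put $\Psi_\delta:=(1-\delta)\Psi+\delta I$. Let $x$ maximize $F-\Psi_\delta$ on $\Delta_\mu$, and set $a:=\nabla F(x)$ and $p:=\rho(a)$. For $0<t\le1$, maximality of $x$ and convexity of $\Psi_\delta$ give
\[
F(x+t(p-x))-F(x)\le\Psi_\delta(x+t(p-x))-\Psi_\delta(x)\le t\big(\Psi_\delta(p)-\Psi_\delta(x)\big).
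\]
Divide by $t$ and let $t\to0$. Since $\Psi_\delta(p)\le I(p)=J_a(p)$, we obtain
\[
\Psi_\delta(x)\le J_a(p)-\langle a,p-x\rangle=J_a(x)\le\Psi(x).
\]
As $\delta>0$ and $\Psi\le I$, this forces $\Psi(x)=I(x)=\Psi_\delta(x)$. Hence $F-\Psi_\delta\le F(x)-I(x)\le\MF$ throughout $\Delta_\mu$. Letting $\delta\to0$ proves (a).

\medskip
\noindent\textbf{Part (b).} Let $y\in\Delta$. By Taylor's formula and the mean value theorem,
\[
|\kappa_{i,\ell}(y)-F_{i,\ell}(y^{(i)})|\le\tfrac12c_{i,\ell;i,\ell},\qquad
|F_{i,\ell}(y^{(i)})-F_{i,\ell}(y)|\le\sum_{\ell'}\HII_{i,\ell;i,\ell'}(y,M_i)\,y_{i,\ell'}.
\]
So $\nabla F(y)$ is within distance $\epsilon+E_0+c_F/2$ of $\mathcal D(\epsilon)$. Summing (a) over $z$ and using \eqref{eq:net}, we get
\[
\log S\le\MF+E_2(\epsilon)+2E_0+c_F.
\]
Now apply \eqref{eq:kl}, whose proof used neither proposition, and the bound $b\le c_F$.\qed

\section{Variational inference for MMSB: Proof of Theorem \ref{thm:mmsb}}\label{app:mmsb}

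Apply Lemma~\ref{lem:count} with the local variables indexed by ordered pairs $i\ne j$, and with
\[
\nu=\mathrm{Dir}(\alpha)^{\otimes n},\qquad u(\pi)=(\log\pi_{i,\ell})_{i,\ell},\qquad
w_{i,j}(\ell,\ell')=\begin{cases}B_{\ell,\ell'}&\text{if }X_{i,j}=1,\\ 1-B_{\ell,\ell'}&\text{if }X_{i,j}=0.\end{cases}
\]
Here $N(z)$ is the $n\times K$ table to which the pair $(i,j)$ contributes one unit in position $(i,z_{i\to j})$ and one in position $(j,z_{i\leftarrow j})$. Each $\nu_k$ is again a product of Dirichlet laws. Every row of $N$ sums to $2n-2$, so $N$ has at most $L:=\binom{2n+K-3}{K-1}^n$ values. Choosing the most probable one gives $\Gf\le\log L$. Finally, bound $L$ by \eqref{eq:count} with $q=nK$, $t=2n(n-1)$ and $x=n/K$.\qed

\end{document}
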